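\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\lcap}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Bergman metric of planar domains and uniform perfectness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman metric, Poincar\'e metric, uniformly perfect set, logarithmic capacity}

\begin{abstract}
Let $\Omega\subset\C$ be a domain with non-polar complement. We show that its Bergman metric is comparable to the reciprocal of the boundary distance if and only if the complement is uniformly perfect. This answers a question of B.-Y.~Chen. The same condition characterizes the domains on which the Bergman and Poincar\'e metrics are equivalent. For arbitrary $\Omega$, we also determine the Bergman metric and the Bergman kernels of all orders in terms of logarithmic capacity, up to constants independent of the domain.
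\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the size of the Bergman metric on a planar domain whose boundary has no regularity. For the Poincar\'e metric, the corresponding problem was solved by Beardon and Pommerenke \cite{BePo78}. They estimated that metric from both sides with absolute constants, and deduced that it is comparable to the reciprocal of the boundary distance exactly when the complement is uniformly perfect. We prove both kinds of statement for the Bergman metric. The difficulty is that this metric is a quotient of two extremal quantities. It is not monotone in the domain, so comparison with model domains is not available.

Throughout, $\Omega\subset\C$ is a domain and $E=\Chat\setminus\Omega$, so that $\infty\in E$. We assume that $E$ is non-polar. Equivalently, the space $A^2(\Omega)$ of square-integrable holomorphic functions is non-trivial, see \cite[\S VI]{Car67}. For $k\geq0$ and $z\in\Omega$, set
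$$K^{(k)}(z)=\sup\left\{|f^{(k)}(z)|^2:\ f\in A^2(\Omega),\ \|f\|_{L^2(\Omega)}\leq1,\ f^{(j)}(z)=0\text{ for }j<k\right\}.$$
Then $K=K^{(0)}$ is the Bergman kernel on the diagonal. By Bergman's classical formulas, the Bergman metric $b(z)|dz|$ and its Gaussian curvature $\mathcal{R}$ satisfy
\begin{align}\label{E:Bergman}
b^2=(\log K)_{z\bar z}=\frac{K^{(1)}}{K},\qquad \mathcal{R}=4-\frac{2K^{(2)}}{Kb^4}.
\end{align}
We write $\delta(z)$ for the distance from $z$ to $\partial\Omega$, and $\lambda(z)|dz|$ for the Poincar\'e metric of curvature $-1$. The distance functions of the two metrics are $\dist_b$ and $\dist_\lambda$.

The set $E$ is \emph{uniformly perfect} if the ratios $R/r$ of all annuli
$$\{z:r<|z-a|<R\}\subset\Omega,\qquad a\in\C\setminus\Omega,$$
are bounded. In 2013, B.-Y.~Chen characterized uniform perfectness by the simultaneous validity of $K\asymp\delta^{-2}$ and $b\asymp\delta^{-1}$, and asked whether each of these estimates suffices by itself. We refer to \cite[\S1]{Zhe26} for this question and its history. The part concerning the kernel was answered by Xiong and Zheng. The part concerning the metric is left open in the recent work \cite{Zhe26}. There, Zheng shows that $K^{(1)}\asymp\delta^{-4}$ suffices, and that $b\asymp\delta^{-1}$ fails for a class of weakly uniformly perfect boundaries whose gaps obey a growth restriction. Our first result answers the question for all domains.

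\begin{theorem}\label{T:main}
Let $\Omega\subset\C$ be a domain with non-polar complement. Then the following are equivalent:
\begin{itemize}
\item[(1)] $\Chat\setminus\Omega$ is uniformly perfect.
\item[(2)] There is a $C>0$ such that $C^{-1}\leq\delta b\leq C$ on $\Omega$.
\item[(3)] There is a $C>0$ such that $C^{-1}\lambda\leq b\leq C\lambda$ on $\Omega$.
\item[(4)] The Bergman metric is complete and its curvature is bounded from below.
\item[(5)] There is a $C>0$ such that $\dist_\lambda\leq C(\dist_b+1)$ on $\Omega\times\Omega$.
\end{itemize}
\end{theorem}

The implication ``(1)$\Rightarrow$(2)'' is due to Chen, and the other consequences of (1) follow from it by standard arguments. The new implication is ``(5)$\Rightarrow$(1)''. It rests on Proposition \ref{P:annulus}: the core of any round annulus in $\Omega$ has Bergman diameter at most $160$, whatever its modulus and whatever the rest of $\Omega$ looks like.

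Our second result describes the Bergman metric also when (1) fails. Denote logarithmic capacity by $\lcap$. For a compact set $G\subset\C$, consider the Wiener-type sum
$$\Gamma(G)=\sum_{j\in\mathbb{Z}}\frac{4^j}{\log\left(2^{j+2}/\lcap G_j\right)},\qquad G_j=G\cap\{2^{j-1}\leq|w|\leq2^j\},$$
in which polar sets $G_j$ contribute $0$. For $z\in\Omega$, let $e_z(\zeta)=1/(\zeta-z)$. Then $E_z=e_z(E)$ is a compact subset of $\C$. Define
$$\Gamma_n(z)=\inf\left\{\Gamma\bigl(q(E_z)\bigr):\ q\text{ a monic polynomial of degree }n\right\}.$$

\begin{theorem}\label{T:estimate}
For each $n\geq1$ there is a constant $C_n$ such that
$$C_n^{-1}\,\Gamma_n(z)\leq K^{(n-1)}(z)\leq C_n\,\Gamma_n(z)$$
for every domain $\Omega\subset\C$ with non-polar complement and every $z\in\Omega$. In particular, with absolute constants,
$$K\asymp\Gamma_1,\qquad b^2\asymp\frac{\Gamma_2}{\Gamma_1},\qquad 4-\mathcal{R}\asymp\frac{\Gamma_1\Gamma_3}{\Gamma_2^2}.$$
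\end{theorem}

Wiener-type expressions were used to estimate these kernels by Zwonek \cite{Zwo02} and by Pflug and Zwonek \cite{PfZw03}. Further bounds by capacity are given in \cite{BlZw18,Zhe26}. In those results the upper and lower bounds do not match on general domains, so they do not determine the quotient $b^2$. The gap is closed here by minimizing over the zeros of $q$.

\begin{corollary}\label{C:bilip}
Let $\Phi$ be an $L$-bi-Lipschitz homeomorphism of $\C$. Then the Bergman metric of $\Phi(\Omega)$ at $\Phi(z)$ is comparable to that of $\Omega$ at $z$, with constants depending only on $L$. The same is true of $K$ and of $4-\mathcal{R}$.
\end{corollary}

By contrast, quasiconformal maps of Riemann surfaces need not even preserve Bergman completeness \cite{Wan13}.

In Section \ref{S:prelims} we express the kernels $K^{(k)}$ through a Dirichlet seminorm on $E$ and collect some facts on capacity. Section \ref{S:necessity} contains the estimate on annuli and the proof of ``(5)$\Rightarrow$(1)''. The other implications of Theorem \ref{T:main} are treated in Section \ref{S:sufficiency}. Theorem \ref{T:estimate} and Corollary \ref{C:bilip} are proved in Section \ref{S:estimate}, which depends only on Section \ref{S:prelims}.

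\section{Preliminaries}\label{S:prelims}

\subsection{The Bergman kernels and the Dirichlet integral}

Lipschitz functions on subsets of $\Chat$ are complex-valued and are understood with respect to the chordal metric. For a Lipschitz function $u$ on $\Chat$, write
$$\Dir(u)=\int_{\C}|\nabla u|^2\,dA,\qquad |\nabla u|^2=|u_x|^2+|u_y|^2.$$
For a compact set $F\subset\Chat$ and a Lipschitz function $g$ on $F$, define
$$\|g\|_F^2=\inf\left\{\Dir(u):\ u\text{ Lipschitz on }\Chat,\ u=g\text{ on }F\right\}.$$
Then $\|\cdot\|_F$ is a seminorm. It vanishes on constants, increases with $F$, and is invariant under M\"obius changes of the variable. We shall make repeated use of the contraction property of Dirichlet spaces, cf.\ \cite{BeDe59}.

\begin{lemma}\label{L:contraction}
Suppose that $|g_1(x)-g_1(y)|\leq L|g_2(x)-g_2(y)|$ for all $x,y\in F$. Then $\|g_1\|_F\leq L\|g_2\|_F$. In particular, $\|g^k\|_F\leq k\max_F|g|^{k-1}\,\|g\|_F$.
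\end{lemma}

\begin{proof}
We have $g_1=\Theta\circ g_2$ for an $L$-Lipschitz map $\Theta$ on $g_2(F)$. By Kirszbraun's theorem, $\Theta$ extends to an $L$-Lipschitz map of $\C$. If $u$ extends $g_2$, then $\Theta\circ u$ extends $g_1$ and $\Dir(\Theta\circ u)\leq L^2\Dir(u)$.
\end{proof}

The next proposition is a form of the duality between $A^2(\Omega)$ and Sobolev functions vanishing on $E$. This duality is classical in approximation theory, see \cite{Hed72}, and is used for the $\overline\partial$-operator in \cite{GLR21}. We need it as an exact identity.

\begin{proposition}\label{P:duality}
For $n\geq1$ and $z\in\Omega$,
\begin{align}\label{E:duality}
K^{(n-1)}(z)=\left(\frac{(n-1)!}{2\pi}\right)^2\inf_p\|p\circ e_z\|_E^2=\left(\frac{(n-1)!}{2\pi}\right)^2\inf_p\|p\|_{E_z}^2,
\end{align}
where $p$ ranges over the monic polynomials of degree $n$.
\end{proposition}

\begin{proof}
Let $g$ be a polynomial in $e_z$. For $f\in A^2(\Omega)$, let $\ell_g(f)$ be the residue of $fg$ at $z$. We claim that
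\begin{align}\label{E:functional}
\|\ell_g\|=\frac{1}{2\pi}\|g\|_E.
\end{align}

First, let $v$ be a real Lipschitz function on $\Chat$ which vanishes on $E$. The functions $\operatorname{sgn}(v)\max\{|v|-\epsilon,0\}$ have compact support in $\Omega$, and their gradients tend to $\nabla v$ in $L^2$ as $\epsilon\to0$. Hence $\int_\Omega fv_{\bar\zeta}\,dA=0$ for $f\in A^2(\Omega)$. It follows that $\int_\Omega fu_{\bar\zeta}\,dA$ is the same for all Lipschitz extensions $u$ of $g|_E$. Evaluating it for $u=(1-\eta)g$, where $\eta\in\mathcal{C}_c^\infty(\Omega)$ equals $1$ near $z$, gives
$$\int_\Omega fu_{\bar\zeta}\,dA=\pi\ell_g(f).$$

Next, every extension $u$ satisfies $u_{\bar\zeta}=g_{\bar\zeta}=0$ almost everywhere on $E$. By Stokes' theorem, $u_\zeta$ and $u_{\bar\zeta}$ have the same norm in $L^2(\C)$. Thus $4\|u_{\bar\zeta}\|_{L^2(\Omega)}^2=\Dir(u)$, which yields ``$\leq$'' in \eqref{E:functional}. By Weyl's lemma, the functions $\varphi_{\bar\zeta}$, $\varphi\in\mathcal{C}_c^\infty(\Omega)$, are dense in the annihilator of $A^2(\Omega)$ for the bilinear pairing on $L^2(\Omega)$. Therefore
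$$\pi\|\ell_g\|=\inf_\varphi\|(u+\varphi)_{\bar\zeta}\|_{L^2(\Omega)}\geq\tfrac12\|g\|_E,$$
and \eqref{E:functional} is proved.

Finally, $f^{(k-1)}(z)=(k-1)!\,\ell_{e_z^k}(f)$. The norm of a functional on the common kernel of finitely many others is its distance from their span. This gives the first equality in \eqref{E:duality}. The second is M\"obius invariance.
\end{proof}

As $|e_z|\leq1/\delta(z)$ on $E$, the choices $p(w)=w^2$ and $p(w)=w^3$, together with Lemma \ref{L:contraction}, show that
\begin{align}\label{E:upper}
b\leq\frac{2}{\delta}\qquad\text{and}\qquad K^{(2)}\leq\frac{36K}{\delta^4}.
\end{align}

\subsection{Estimates from potential theory}

For a compact set $F$ contained in a closed disc of radius $t$, set
$$\kappa(F,t)=\frac{1}{\log(4t/\lcap F)},$$
with $\kappa(F,t)=0$ if $F$ is polar. Thus $\Gamma(G)=\sum_j4^j\kappa(G_j,2^j)$. Since $\lcap F\leq t$,
\begin{align}\label{E:scale}
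\kappa(F,2^kt)\leq\kappa(F,t)\leq\left(1+\tfrac k2\right)\kappa(F,2^kt)\qquad\forall\;k\geq0.
\end{align}
The set function $\kappa(\cdot,t)$ is countably subadditive on the compact subsets of a fixed closed disc of radius $t$, see \cite[Theorem 5.1.4]{Ran95}. An $L$-Lipschitz map increases capacity by a factor of at most $L$, see \cite[Theorem 5.3.1]{Ran95}.

The following lemma is standard. Part (b) is a case of Maz'ya's capacitary Poincar\'e inequality \cite[Chapter 14]{Maz11}.

\begin{lemma}\label{L:capacity}
Let $F\subset\Dbar(x,t)$ be compact, $D=\mathbb{D}(x,2t)$ and $U=\{t/4<|w-x|<2t\}$. The following hold with an absolute constant $C$.
\begin{itemize}
\item[(a)] For each $\epsilon>0$ there is a Lipschitz function $\psi:\C\to[0,1]$, supported in $D$, such that $\psi=1$ on $F$ and $\Dir(\psi)\leq C\kappa(F,t)+\epsilon$.
\item[(b)] Let $u$ be Lipschitz, let $\mu$ be its mean over $U$, and suppose $|u-\mu|\geq s>0$ on $F$. Then
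$$s^2\kappa(F,t)\leq C\int_D|\nabla u|^2\,dA.$$
If $F\subset\{|w-x|\geq t/2\}$, then $D$ may be replaced by $U$.
\end{itemize}
\end{lemma}

\begin{proof}
The infimum of $\Dir(\psi)$ in (a) is $2\pi$ divided by the least Green energy, relative to $D$, of a probability measure on $F$, see \cite{Lan72}. For $v,w\in\Dbar(x,t)$, the Green function of $D$ is at least $\log(5/4)$ and differs from $\log(4t/|v-w|)$ by less than $1$. The two kernels are therefore comparable, and so the infimum is comparable to $\kappa(F,t)$. This proves (a).

For (b), use the test function $\min\{1,\eta|u-\mu|/s\}$. Here $\eta$ is a cut-off function with $|\nabla\eta|\leq C/t$, which equals $1$ on $F$ and is supported in $D$, respectively in $U$. The Poincar\'e--Wirtinger inequality on $D$, respectively on $U$, gives the claim.
\end{proof}

\section{Proof of ``(5)$\Rightarrow$(1)'' of Theorem \ref{T:main}}\label{S:necessity}

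If $\Omega$ is itself a thick annulus, a computation with Laurent series shows that $\delta b$ is small on the middle circle, see \cite[\S3]{Zhe26}. If $\Omega$ merely contains the annulus, the circles on which $\delta b$ is small depend on $\Omega$. However, there are at most five radii near which it can fail to be small.

\begin{proposition}\label{P:annulus}
Suppose $\{r<|z-a|<R\}\subset\Omega$, where $0<16r<R<\infty$. Set $A=\{4r\leq|z-a|\leq R/4\}$. Then there are real numbers $\tau_1,\dots,\tau_5$ such that
\begin{align}\label{E:five}
|z-a|\,b(z)\leq15\sum_{k=1}^5\exp\left(-\bigl|\log|z-a|-\tau_k\bigr|\right)\qquad\forall\;z\in A.
\end{align}
Consequently,
\begin{itemize}
\item[(i)] $\dist_b(z,z')\leq160$ for all $z,z'\in A$,
\item[(ii)] $|z-a|\,b(z)\leq75(16r/R)^{1/10}$ on some circle in $A$ centered at $a$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume $a=0$ and write $\|\cdot\|$ for $\|\cdot\|_E$. The set $E$ is the disjoint union of the compact sets $E^-=E\cap\{|\zeta|\leq r\}$ and $E^+=E\setminus E^-$. Let $\chi$ be the characteristic function of $E^-$. Let $g_-$ equal $\zeta$ on $E^-$ and $0$ on $E^+$, and let $g_+$ equal $0$ on $E^-$ and $1/\zeta$ on $E^+$. These three functions do not depend on $z$.

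Fix $z\in A$, and denote by $m_1\geq m_2\geq m_3$ the numbers
\begin{align}\label{E:three}
\|g_-\|\,|z|^{-1},\qquad\|\chi\|,\qquad\|g_+\|\,|z|
\end{align}
in decreasing order. Set $h=-ze_z$. By \eqref{E:Bergman} and Proposition \ref{P:duality},
\begin{align}\label{E:quotient}
|z|\,b(z)=\inf_{t\in\C}\frac{\|h^2-th\|}{\|h\|}.
\end{align}

With $\Theta(s)=s/(1-s)$, we have on $E$
$$h=\chi+h_-+h_+,\qquad h_-=\Theta(g_-/z),\qquad h_+=-\Theta(zg_+).$$
The arguments of $\Theta$ lie in $\Dbar(0,1/4)$, where its difference quotients have modulus between $1/2$ and $2$. By Lemma \ref{L:contraction},
\begin{align}\label{E:compare}
\tfrac12\|g_\pm\|\,|z|^{\pm1}\leq\|h_\pm\|\leq2\|g_\pm\|\,|z|^{\pm1}.
\end{align}
Moreover, $|h_-|\leq\frac{4r}{3|z|}\leq\frac13$ and $|h_+|\leq\frac{4|z|}{3R}\leq\frac13$.

The main point is that the three parts of $h$ cannot cancel in the seminorm. If $x\in E^-$ and $y\in E^+$, then $|h(x)-h(y)|\geq1/3$. If $x$ and $y$ lie in the same part of $E$, then $|h_\pm(x)-h_\pm(y)|$ equals either $0$ or $|h(x)-h(y)|$. Hence Lemma \ref{L:contraction} gives
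\begin{align}\label{E:nocancel}
\|\chi\|\leq3\|h\|,\qquad\|h_\pm\|\leq\|h\|.
\end{align}
In particular, $\|h\|\geq m_1/3$. Note that $m_1>0$, because $K(z)>0$.

We now estimate the numerator in \eqref{E:quotient}. With $\varrho=h_-^2+h_+^2$,
$$h^2=\chi+2h_-+\varrho,\qquad h^2-h=h_--h_++\varrho,\qquad h^2-2h=-\chi-2h_++\varrho.$$
Each of these expressions omits one of the three parts of $h$. Choose the one which omits the part corresponding to $m_1$. By \eqref{E:compare}, its seminorm is at most $5m_2+\|\varrho\|$. Lemma \ref{L:contraction} and \eqref{E:nocancel} yield $\|\varrho\|\leq\frac83\bigl(\frac{r}{|z|}+\frac{|z|}{R}\bigr)\|h\|$. Therefore
$$|z|\,b(z)\leq15\,\frac{m_2}{m_1}+3\,\frac{r}{|z|}+3\,\frac{|z|}{R}.$$

Regard the quantities in \eqref{E:three} as functions of $\tau=\log|z|\in\mathbb{R}$. Any two of them which are not identically zero agree at exactly one point $\tau_k$, and the smaller divided by the larger is at most $e^{-|\tau-\tau_k|}$. There are at most three such points. Call them $\tau_1,\tau_2,\tau_3$, choosing any missing ones arbitrarily. With $\tau_4=\log r$ and $\tau_5=\log R$, we obtain \eqref{E:five}.

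By \eqref{E:five}, a radial segment in $A$ has Bergman length at most $150$. Since $\delta(z)\geq3|z|/4$ on $A$, it follows from \eqref{E:upper} that a half circle in $A$ centered at $0$ has Bergman length at most $8\pi/3$. This proves (i). The range of $\tau$ on $A$ is a closed interval of length $\ell=\log(R/(16r))$. It contains a point at distance at least $\ell/10$ from every $\tau_k$. This proves (ii).
\end{proof}

\begin{proof}[Proof of ``(5)$\Rightarrow$(1)'']
Suppose that (1) fails, and let $N\geq3$. Then $\Omega$ contains an annulus with center $a\in\C\setminus\Omega$ and ratio of radii greater than $e^N$. Enlarge it to a maximal annulus in $\Omega$ with the same center. Since $\C\setminus\Omega\neq\{a\}$, one of the two radii of the maximal annulus is finite and positive, and the corresponding circle contains a point $a'\notin\Omega$. Let $\{r<|z-a|<R\}$ be the subannulus which is adjacent to that circle and has $R/r=e^N$.

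The Poincar\'e density of $\C\setminus\{0,1\}$ at $w$ is at least $|w|^{-1}\bigl(\bigl|\log|w|\bigr|+5\bigr)^{-1}$, see \cite{Hem79}. As $\Omega\subset\C\setminus\{a,a'\}$, it follows that
$$\lambda(z)\geq\frac{1}{|z-a|}\left(\left|\log\frac{|z-a|}{|a'-a|}\right|+5\right)^{-1}\qquad\forall\;z\in\Omega.$$
Hence the Poincar\'e distance between the circles $|z-a|=4r$ and $|z-a|=R/4$ is at least
$$\int_{\log4}^{N-\log4}\frac{dt}{t+5},$$
which tends to infinity with $N$. Their Bergman distance is at most $160$ by Proposition \ref{P:annulus}. Thus (5) fails.
\end{proof}

\begin{remark}
In \cite{Zhe26}, Chen's question is phrased for $\delta\to0$, and uniform perfectness of $\partial\Omega$ is required only at small scales. For bounded domains this is the equivalence of (1) and (2). Proposition \ref{P:annulus} also gives the missing implication of that version for unbounded domains. Indeed, suppose there are annuli $\{r_j<|z-a_j|<R_j\}$ disjoint from $\partial\Omega$, with $a_j\in\partial\Omega$, $R_j\to0$ and $r_j/R_j\to0$. Since $\Omega$ is connected, they lie in $\Omega$ for large $j$. Part (ii) then provides points $z_j$ with $\delta(z_j)\to0$ and $\delta(z_j)b(z_j)\to0$.
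\end{remark}

\section{Proof of the remaining implications of Theorem \ref{T:main}}\label{S:sufficiency}

\begin{proof}[Proof of ``(1)$\Rightarrow$(2)'']
We include a short derivation of Chen's estimate. The upper bound is contained in \eqref{E:upper}. By Pommerenke's theorem \cite[Theorem 1]{Pom79}, (1) implies that there is a $c>0$ with $\lcap(E\cap\Dbar(a,t))\geq ct$ for all $a\in\C\setminus\Omega$ and $t>0$. Apply this with $t=\delta=\delta(z)$ and a boundary point $a$ nearest to $z$. For $\zeta,\zeta'\in E\cap\Dbar(a,\delta)$, we have $|\zeta-\zeta'|\leq4\delta^2|e_z(\zeta)-e_z(\zeta')|$. Hence $\lcap E_z\geq c/(4\delta)$.

The higher order Suita inequality of B{\l}ocki and Zwonek \cite{BlZw18} states that $K^{(1)}(z)\geq\frac2\pi(\lcap E_z)^4$. Since $K\leq1/(\pi\delta^2)$, we conclude that $\delta b\geq\sqrt2\,(c/4)^2$.
\end{proof}

\begin{proof}[Proof of ``(1)$\Rightarrow$(3)$\Rightarrow$(5)'']
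Under (1), $\lambda$ is comparable to $1/\delta$ by \cite{BePo78}. Together with (2), this gives (3). Integrating (3) along curves gives (5).
\end{proof}

\begin{proof}[Proof of ``(2)$\Rightarrow$(4)$\Rightarrow$(5)'']
The metric $|dz|/\delta$ is complete. By \eqref{E:Bergman} and \eqref{E:upper}, we have $\mathcal{R}\geq4-72(\delta b)^{-4}$. Thus (2) implies (4).

Now assume (4), say $\mathcal{R}\geq-C$ with $C>0$. By Yau's Schwarz lemma \cite{Yau78}, a holomorphic map from a Riemann surface with a complete conformal metric of curvature at least $-C$ to one of curvature at most $-1$ expands lengths by at most $\sqrt C$. For the identity map this says $\lambda\leq\sqrt C\,b$, and (5) follows.
\end{proof}

\section{Proof of Theorem \ref{T:estimate}}\label{S:estimate}

In this section $n$ is fixed. Constants, including those implicit in $\asymp$, depend only on $n$ unless stated otherwise. By Proposition \ref{P:duality}, it suffices to prove the following statement and apply it to $F=E_z$.

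\begin{proposition}\label{P:poly}
Let $F\subset\C$ be compact and let $p$ be monic of degree $n$. Then
\begin{itemize}
\item[(i)] $\|p\|_F^2\leq C\,\Gamma(p(F))$,
\item[(ii)] there is a monic polynomial $q$ of degree $n$ with $\Gamma(q(F))\leq C\|p\|_F^2$.
\end{itemize}
\end{proposition}

\subsection{The upper bound}

\begin{proof}[Proof of part (i) of Proposition \ref{P:poly}]
Let $G=p(F)$, $J\in\mathbb{Z}$ and $\epsilon>0$. For each of the finitely many $j>J$ with $G_j\neq\emptyset$, let $\psi_j$ be the function given by Lemma \ref{L:capacity}(a) for $G_j\subset\Dbar(0,2^j)$. Let $\psi_J$ be the one for the whole disc $\Dbar(0,2^J)$. Then $u(w)=w\max_j\psi_j(w)$ equals $w$ on $G$.

The function $\psi_j$ is supported in $\mathbb{D}(0,2^{j+1})$, so $\int\psi_j^2\,dA\leq C4^j\Dir(\psi_j)$ by the Poincar\'e--Dirichlet inequality. Consequently,
$$\Dir(u)\leq C\sum_j4^j\Dir(\psi_j)\leq C\Bigl(\Gamma(G)+4^J+\epsilon\sum_j4^j\Bigr),$$
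where the sums are finite. Now $u\circ p$ extends $p|_F$, and $\Dir(u\circ p)=n\Dir(u)$. Let $\epsilon\to0$ and then $J\to-\infty$.
\end{proof}

\subsection{The lower bound in degree one}

For a compact set $F\subset\C$, write
$$\phi_j(y)=\kappa\bigl(F\cap\Dbar(y,2^j),2^j\bigr).$$
We shall place the zeros of $q$ at points where this quantity is doubling at every scale.

\begin{lemma}\label{L:center}
There is an absolute constant $C_0$ such that every non-empty compact set $F\subset\C$ contains a point $x$ with $\phi_{j+1}(x)\leq C_0\,\phi_j(x)$ for all $j\in\mathbb{Z}$.
\end{lemma}

We call such a point a \emph{center} of $F$.

\begin{proof}
If $F$ is polar, any point will do. Otherwise, choose $J$ with $2^J\geq\operatorname{diam}F$ and a point $x_J\in F$. Given $x_j$, let $x_{j-1}$ maximize
$$y\mapsto\phi_{j-1}(y)\exp\left(-|y-x_j|/2^{j-1}\right).$$
The maximum exists because $\phi_{j-1}$ has compact support and is upper semicontinuous, capacity being continuous along decreasing sequences of compact sets. Set $\alpha_j=\phi_j(x_j)$. Then
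\begin{align}\label{E:dominant}
\phi_j(y)\leq\alpha_j\exp\left(|y-x_j|/2^j\right)\qquad\forall\;y\in\C,\ j\leq J.
\end{align}
For $j=J$ this holds because $F\subset\Dbar(x_J,2^J)$. For $j<J$ it follows from maximality and the triangle inequality.

The disc $\Dbar(x_j,2^j)$ is covered by seven closed discs of half its radius with centers in it. By subadditivity and \eqref{E:scale}, one of these centers $y$ satisfies $\phi_{j-1}(y)\geq\alpha_j/7$. Put $d=|x_{j-1}-x_j|/2^j$. Maximality, \eqref{E:scale} and \eqref{E:dominant} give
$$\tfrac17e^{2d-2}\alpha_j\leq\alpha_{j-1}\leq\tfrac32\phi_j(x_{j-1})\leq\tfrac32e^d\alpha_j.$$
Since $\alpha_J>0$, we obtain inductively that $\alpha_{j-1}\geq\alpha_j/52>0$ and $d\leq5$. Hence $x_j$ converges, as $j\to-\infty$, to a point $x$ with $|x-x_j|\leq10\cdot2^j$. Each disc $\Dbar(x_j,2^j)$ meets $F$, so $x\in F$.

For $j<J$ we have $\Dbar(x_{j-4},2^{j-4})\subset\Dbar(x,2^j)$. Therefore
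$$\phi_{j+1}(x)\leq e^{10}\alpha_{j+1}\leq e^{10}52^5\alpha_{j-4}\leq3e^{10}52^5\phi_j(x).$$
For $j\geq J$, we have $\phi_{j+1}(x)=\kappa(F,2^{j+1})\leq\phi_j(x)$.
\end{proof}

At a center, the following Hardy-type inequality holds.

\begin{lemma}\label{L:Hardy}
Let $x$ be a center of $F$, let $F'\subset F$ be compact, and let $N\geq2$. Let $\omega$ be an increasing function on $[0,\infty)$, positive on $(0,\infty)$, with $2\omega(t)\leq\omega(2t)\leq N\omega(t)$. Suppose that $g$ is Lipschitz on $F$ and
$$|g(w)|\leq N\omega(|w-x|)\ \text{ on }F,\qquad|g(w)|\geq N^{-1}\omega(|w-x|)\ \text{ on }F'.$$
Set $F'_j=F'\cap\{2^{j-1}\leq|w-x|\leq2^j\}$. Then, with $C$ depending only on $N$,
$$\sum_{j\in\mathbb{Z}}\omega(2^j)^2\kappa(F'_j,2^j)\leq C\|g\|_F^2.$$
\end{lemma}

\begin{proof}
Let $u$ be a Lipschitz extension of $g$ to $\Chat$. Write $\omega_j=\omega(2^j)$, and let $\mu_j$ be the mean of $u$ over $U_j=\{2^{j-2}<|w-x|<2^{j+1}\}$. Call $j$ \emph{good} if $|\mu_j|\leq\omega_j/(2N^2)$. On $F'_j$ we have $|u|\geq\omega_j/N^2$. So for good $j$, Lemma \ref{L:capacity}(b) gives
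$$\omega_j^2\kappa(F'_j,2^j)\leq C\int_{U_j}|\nabla u|^2\,dA.$$
No point lies in more than three of the $U_j$. Hence the good indices contribute at most $C\Dir(u)$.

All large $j$ are good, since $u$ is bounded and $\omega_j\to\infty$. If there is an index which is not good, let $J$ be the largest one. Let $k$ be the least integer with $2^k\geq4N^3$. On $F\cap\Dbar(x,2^{J-k})$ we have $|u|\leq\omega_J/(4N^2)$, and thus $|u-\mu_J|\geq\omega_J/(4N^2)$. Lemma \ref{L:capacity}(b) with $t=2^J$, together with \eqref{E:scale}, yields $\omega_J^2\phi_{J-k}(x)\leq C\Dir(u)$. As $x$ is a center, it follows that $\omega_J^2\phi_J(x)\leq C\Dir(u)$. Using \eqref{E:scale} once more, we get
$$\sum_{j\leq J}\omega_j^2\kappa(F'_j,2^j)\leq\omega_J^2\phi_J(x)\sum_{i\geq0}4^{-i}\left(1+\tfrac i2\right)\leq C\Dir(u).$$
Taking the infimum over $u$ completes the proof.
\end{proof}

With $g(w)=w-x$, $\omega(t)=t$ and $F'=F$, this proves part (ii) of Proposition \ref{P:poly} for $n=1$.

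\subsection{The lower bound in general}

In higher degree, Lemma \ref{L:Hardy} applied to $p-p(x)$ does not control the parts of $F$ near the other zeros of that polynomial. We treat these parts by induction, moving the zeros as we go.

A \emph{cover} for a pair $(q,F)$ is a countable family of compact sets $F_i\subset D_i$, where $D_i$ is a closed disc of radius $r_i$, such that $F\subset q^{-1}(0)\cup\bigcup_iF_i$. Its \emph{cost} is
$$\sum_i\max_{D_i}|q|^2\,\kappa(F_i,r_i).$$

\begin{lemma}\label{L:cost}
If $q$ has degree $n$, then $\Gamma(q(F))$ is at most $C$ times the cost of any cover for $(q,F)$.
\end{lemma}

\begin{proof}
Let $H\subset\Dbar(0,T)$ be compact, and choose $J$ with $T<2^J\leq2T$. By \eqref{E:scale},
$$\Gamma(H)\leq\sum_{j\leq J}4^j\left(1+\tfrac{J-j}2\right)\kappa(H,2^J)\leq CT^2\kappa(H,T).$$
Let $T_i=n\max_{D_i}|q|$. By Bernstein's inequality, $q$ is $T_i/r_i$-Lipschitz on $D_i$. Hence $\kappa(q(F_i),T_i)\leq\kappa(F_i,r_i)$. Subadditivity of $\kappa$ now gives
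$$\Gamma(q(F))\leq\sum_i\Gamma(q(F_i))\leq C\sum_iT_i^2\kappa(F_i,r_i),$$
as claimed.
\end{proof}

For $B=\Dbar(c,\rho)$, write $sB=\Dbar(c,s\rho)$. Set $M=100n$. If a polynomial $h$ of degree at most $n$ has no zero in $MB$, then factoring it shows that
\begin{align}\label{E:flat}
\tfrac45|h(c)|\leq|h|\leq\tfrac54|h(c)|\qquad\text{on }20B.
\end{align}

\begin{lemma}\label{L:induction}
Let $B=\Dbar(c,\rho)$, let $F\subset B$ be compact, and let $1\leq m\leq n$. Let $p=hP$ have degree at most $n$, where $P$ is monic of degree $m$ with all zeros in $B$, and $h$ is a polynomial without zeros in $MB$. Then there are a monic polynomial $q$ of degree $m$ with all zeros in $11B$, and a cover for $(q,F)$ with all discs in $11B$, whose cost is at most $C|h(c)|^{-2}\|p\|_F^2$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ the family of discs $B_i$ below is empty, and the induction hypothesis is not needed. We may assume that $h(c)=1$. If $F$ is empty, take $q=P$. Otherwise let $x$ be a center of $F$, and set $g=p-p(x)$.

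\smallskip
\emph{Step 1: the zeros of $g$.} By \eqref{E:flat}, $|p(x)|\leq\frac54(2\rho)^m$, while
$$\tfrac45(9\rho)^m\leq|p(w)|\leq\tfrac54(21\rho)^m\qquad\text{for }10\rho\leq|w-c|\leq20\rho.$$
In particular, $|p(x)|\leq|p(w)|/2$ for such $w$. By Rouch\'e's theorem, $g$ has exactly $m$ zeros $a_1=x,a_2,\dots,a_m$ in $20B$, and they lie in $10B$. The maximum and minimum principles on $20B$ show that
\begin{align}\label{E:product}
|g(w)|\asymp\prod_{k=1}^m|w-a_k|\qquad\text{on }20B.
\end{align}

There are at most $n^2$ quotients $|a_k-a_l|/|a_k-x|$ with $a_k\neq x$. So we can choose $\epsilon=(20M)^{-s}$, with an integer $1\leq s\leq n^2+1$, such that none of them lies in $[\epsilon/2,M\epsilon]$. Among the discs $\Dbar(a_k,\epsilon|a_k-x|)$, $a_k\neq x$, choose a maximal disjoint family $\{B_i\}$. Denote the center of $B_i$ by $y_i$.

If the disc about $a_k$ meets $B_i$, then $|a_k-y_i|\leq3\epsilon|y_i-x|$, and hence $a_k\in\frac12B_i$ by the choice of $\epsilon$. Thus every $a_k\neq x$ lies in exactly one of the discs $\frac12B_i$. The radius of $MB_i$ is at most $|y_i-x|/20\leq\rho$. Therefore $MB_i\subset11B$ and $x\notin MB_i$. Again by the choice of $\epsilon$, all zeros of $g$ in $MB_i$ lie in $\frac12B_i$.

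We claim that
\begin{align}\label{E:far}
|w-x|+|a_k-x|\leq C|w-a_k|
\end{align}
in each of two cases: when $w$ lies in the interior of no $B_i$, and when $w\in11B_i$ and $a_k\notin B_i$. This is trivial if $a_k=x$. Otherwise $|w-a_k|\geq\frac\epsilon4|a_k-x|$ in the first case, and $|w-a_k|\geq(M-11)\epsilon|y_i-x|\geq\epsilon|w-x|$ in the second. The triangle inequality gives \eqref{E:far}.

\smallskip
\emph{Step 2: the part of $F$ outside the discs $B_i$.} Let $F'$ be $F$ with the interiors of the $B_i$ removed, and set
$$\omega(t)=\prod_{k=1}^m\bigl(t+|a_k-x|\bigr).$$
Since $a_1=x$, we have $2\omega(t)\leq\omega(2t)\leq2^n\omega(t)$. By \eqref{E:product} and \eqref{E:far}, Lemma \ref{L:Hardy} applies with $N$ depending only on $n$. It yields
\begin{align}\label{E:outer}
\sum_j\omega(2^j)^2\kappa(F'_j,2^j)\leq C\|p\|_F^2.
\end{align}
If $F'_j\neq\emptyset$, then $2^j\leq4\rho$, and so $\Dbar(x,2^j)\subset5B$.

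\smallskip
\emph{Step 3: the parts of $F$ inside the discs $B_i$.} Write $g=h_iP_i$, where $P_i=\prod_{a_k\in B_i}(w-a_k)$. Then $1\leq\deg P_i<m$, and $h_i$ has no zero in $MB_i$. By the induction hypothesis, there is a monic polynomial $q_i$ of the same degree as $P_i$ with zeros in $11B_i$. There is also a cover for $(q_i,F\cap B_i)$, with discs in $11B_i$, whose cost is at most
\begin{align}\label{E:inner}
C|h_i(y_i)|^{-2}\|g\|_{F\cap B_i}^2\leq C|h_i(y_i)|^{-2}\|p\|_F^2.
\end{align}

\smallskip
\emph{Step 4: the polynomial $q$.} Let $m_0$ be the multiplicity of $x$ as a zero of $g$, and set $q=(w-x)^{m_0}\prod_iq_i$. This polynomial is monic of degree $m$, and its zeros lie in $11B$. Label them $a'_1,\dots,a'_m$ so that $a'_k=x$ if $a_k=x$, and so that the $a'_k$ with $a_k\in B_i$ are the zeros of $q_i$. Then $|a'_k-x|\leq2|a_k-x|$, and hence
$$|w-a'_k|\leq2\bigl(|w-x|+|a_k-x|\bigr)\qquad\forall\;w\in\C.$$
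It follows that $|q|\leq2^n\omega(2^j)$ on $\Dbar(x,2^j)$. For $w\in11B_i$, we use \eqref{E:far}, \eqref{E:product} and \eqref{E:flat} to get
$$|q(w)|\leq C|q_i(w)|\prod_{a_k\notin B_i}|w-a_k|\leq C|q_i(w)|\,|h_i(w)|\leq C|q_i(w)|\,|h_i(y_i)|.$$
The non-empty sets $F'_j\subset\Dbar(x,2^j)$, together with the at most $n$ covers from Step 3, form a cover for $(q,F)$ with discs in $11B$. By \eqref{E:outer} and \eqref{E:inner}, its cost is at most $C\|p\|_F^2$.
\end{proof}

\begin{proof}[Proof of part (ii) of Proposition \ref{P:poly}]
Apply Lemma \ref{L:induction} with $m=n$, $h=1$, and a disc $B$ containing $F$ and the zeros of $p$. Then apply Lemma \ref{L:cost}.
\end{proof}

This proves the estimate for $K^{(n-1)}$ in Theorem \ref{T:estimate}. The statements on $b$ and $\mathcal{R}$ follow from \eqref{E:Bergman}.

\begin{proof}[Proof of Corollary \ref{C:bilip}]
The map $\Psi=e_{\Phi(z)}\circ\Phi\circ e_z^{-1}$, with $\Psi(0)=0$, is $L^3$-Lipschitz on $\C$. It sends $E_z$ onto the corresponding set for the domain $\Phi(\Omega)$ and the point $\Phi(z)$. By Proposition \ref{P:duality} and Lemma \ref{L:induction}, there are a polynomial $q=\prod_{k=1}^n(w-a_k)$ and a cover $F_i\subset D_i=\Dbar(c_i,r_i)$ for $(q,E_z)$ of cost at most $CK^{(n-1)}(z)$.

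Set $\tilde q=\prod_k(w-\Psi(a_k))$. The sets $\Psi(F_i)\subset\tilde D_i=\Dbar(\Psi(c_i),L^3r_i)$ form a cover for $(\tilde q,\Psi(E_z))$, and $\kappa(\Psi(F_i),L^3r_i)\leq\kappa(F_i,r_i)$. Jensen's formula gives $\max_{D_i}|q|\geq\prod_k\max\{r_i,|c_i-a_k|\}$, and therefore
$$\max_{\tilde D_i}|\tilde q|\leq L^{3n}\prod_k\bigl(r_i+|c_i-a_k|\bigr)\leq(2L^3)^n\max_{D_i}|q|.$$
By Lemma \ref{L:cost} and Theorem \ref{T:estimate}, the kernel $K^{(n-1)}$ of $\Phi(\Omega)$ at $\Phi(z)$ is at most $CL^{6n}K^{(n-1)}(z)$. The same argument applies to $\Phi^{-1}$. The claim now follows from \eqref{E:Bergman}.
\end{proof}

\begin{example}
The infimum in the definition of $\Gamma_n$ cannot be replaced by the choice $q(w)=w^n$. Let $\Omega=\{1/R<|z|<R\}$ with $R$ large, and let $z=1$. Then $E_z$ consists of two discs of radius comparable to $1/R$, which contain $0$ and $-1$, respectively. For $q(w)=w^2$ we get $\Gamma(q(E_z))\asymp1/\log R$. The polynomial $q(w)=w(w+1)$ maps both discs into $\Dbar(0,C/R)$, so that $\Gamma_2(1)\leq CR^{-2}$. This agrees with the bound $K^{(1)}(1)=O(R^{-2})$ computed in \cite[\S3]{Zhe26}.
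\end{example}

\end{document}
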